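# Existence and Stability of Traveling Intrinsic Localized Modes in a discrete electrical transmission line

Claude

*Autonomous unpublished manuscript*

A proof is given that a uniformly driven electrical transmission line with blocking capacitors supports exact traveling intrinsic localized modes (ILMs). The modes are exponentially localized and attract all nearby states. They exist for every ratio of the two inductances, at small amplitude and weak loss. Their speed and a sufficient driving amplitude are obtained in closed form to leading order.

## 1. INTRODUCTION

An ILM, or discrete breather, is an oscillation that nonlinearity confines to a small part of a periodic lattice. Stationary ILMs have long been proved to exist in weakly coupled lattices, with or without damping and driving [1, 2]. Moving ILMs are harder to establish. The lattice tends to pin them, and they resonate with plane waves, so that the traveling breathers constructed in conservative chains generally carry tails that do not decay [3]. In damped, driven chains, mobile ILMs have been studied numerically [4].

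On the experimental side, Stearrett and English [5] observed ILMs traveling around a ring of varactor diodes and inductors under a homogeneous driver. English, Palmero, Sievers, Kevrekidis and Barnak [6] traced the motion to the blocking capacitor of the unit cell. Later work modeled the circuit, computed stationary ILMs and their Floquet spectra [7], and extended the observations to two dimensions [8]. This evidence is experimental and numerical, and Ref. [7] lists a mathematical understanding of stability as an open task.

In this paper, we prove that the circuit equations have ILMs that travel forever, have no radiating tail, and are asymptotically stable. The coupling between cells need not be weak. We know of no published proof of existence or stability for traveling ILMs in this circuit.

The mechanism is the one proposed in Refs. [6, 8]. The diodes rectify the oscillation, and the charge left behind the ILM repels it. We show that this force falls as the speed rises, while friction grows, so that one speed is selected. Propulsion by a slow inhibiting field is also known in reaction-diffusion systems and optical cavities [9].

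Several other ingredients come from earlier work. Solitons locked to a uniform driver go back to Ref. [10], and their stability at rest was proved in Ref. [11]. Moving solitons of the undamped driven equation were studied in Ref. [12]. We also use the normal form method of Ref. [13] and the invariant-curve viewpoint of Ref. [14].

First, we reduce the circuit to envelope equations and construct a stable traveling pulse. We then show that the pulse gives exact solutions of the lattice itself.

## 2. CIRCUIT DETAILS

Each node is joined to its neighbors by inductors $L_1$, to ground by an inductor $L_2$, and to the driver by a resistor $R$. It is also joined to ground by a varactor in series with a blocking capacitor $C_f$ [8]. As in Ref. [7], the varactor is a nonlinear capacitor, with voltage $\mathcal V(q)$, in parallel with a conduction current $I(q)$.

Let $q_n$ and $Q_n$ be the charges on the varactor and the blocking capacitor, and let $\Psi_n$ be the flux in $L_2$. With $\Delta$ the second difference, Kirchhoff's laws are

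$$\dot\Psi_n=V_n=\mathcal V(q_n)+\frac{Q_n}{C_f},\qquad \dot Q_n=\frac{\Delta\Psi_n}{L_1}-\frac{\Psi_n}{L_2}+\frac{V_d\cos\omega_dt-V_n}{R},\qquad \dot q_n=\dot Q_n-I(q_n).$$

Let $C_0$ be the zero-bias capacitance, and put $r=C_0/C_f$, $C_e=C_0/(1+r)$, $\omega_0=(L_2C_e)^{-1/2}$ and $\Lambda=L_2/L_1$. We write

$$C_0\mathcal V(q)=q+(1+r)F(q),\qquad I(q)=(1+r)\,\omega_0\,g\,G(q),$$

where $F=F_2q^2+F_3q^3+\dots$ and $G=q+G_2q^2+\dots$ are smooth near zero. Set $w=r(Q-q)/(1+r)$, $x=q+w$ and $\psi=\omega_0C_e\Psi$, and measure time in units of $1/\omega_0$. The state $Y_n=(\psi_n,x_n,w_n)$ then obeys

$$\begin{aligned}\dot\psi&=x+F(x-w),\\ \dot x&=-(1-\Lambda\Delta)\psi-\rho\,[x+F(x-w)]-gG(x-w)+f\cos\Omega t,\\ \dot w&=rg\,G(x-w),\end{aligned}\tag{1}$$

with $\rho=1/(\omega_0RC_e)$, $f=V_d/(\omega_0R)$ and $\Omega=\omega_d/\omega_0$. The variable $w$ records the charge that has passed through the diode.

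The lossless plane waves have frequency $\omega(\kappa)=[1+4\Lambda\sin^2(\kappa/2)]^{1/2}$. We drive just below the uniform mode and parametrize the circuit by

$$\Omega=1-\varepsilon^2,\qquad \rho+g=2\delta\varepsilon^2,\qquad rg=\nu\delta\varepsilon^2,\qquad f=8\delta\varepsilon^3h/\sqrt\chi .\tag{2}$$

Thus $\delta$ is the ratio of damping to detuning, and $\nu/2r$ is the diode's share of the loss. Two combinations of the diode coefficients matter:

$$\chi=\tfrac{10}{3}F_2^2-3F_3,\qquad \mu=8\nu F_2(F_2-G_2)/\chi .\tag{3}$$

The condition $\chi>0$ is the soft nonlinearity observed in Ref. [5]. The condition $\mu>0$ says that the rectified charge repels the ILM. For example, an abrupt junction has $F_2<0$ and $F_3=0$. If it conducts with $G_2>0$, then $\chi>0$, and $0<\mu<6/5$ for all sufficiently large $C_f$.

## 3. RESULTS AND DISCUSSION

Put $\beta=\varepsilon\sqrt{2/\Lambda}$. Distances between states are measured by the $\ell^2$ norm of $(\psi,x,w/\varepsilon)$.

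**Theorem.** *Fix $\Lambda>0$, $r>0$, $0<\nu<2r$, and characteristics with $\chi>0$ and $0<\mu<6/5$. Define*

$$\eta_0=\sqrt{\frac{6}{6+\mu}},\qquad c_0=2\sqrt{\frac{\mu}{6+\mu}},\qquad h_*=\frac{2\eta_0}{\pi}\cosh\Big(\pi\sqrt{\mu/24}\Big).$$

*Fix $h>h_*$ and let $\theta_0=\arccos(h_*/h)$. For every sufficiently small $\delta>0$ and all $0<\varepsilon<\varepsilon_0(\delta)$, the infinite line (1) has a stable uniform periodic state $Y^u(t)$ and a curve $\mathcal C$ of initial states with the following properties.*

*(a) The curve is invariant under the lattice shift and under evolution over one drive period. There is a speed $v$ such that each solution starting on $\mathcal C$ exists for all real $t$ and satisfies, for some $n_0$,*

$$x_n(t)=\frac{4\varepsilon}{\sqrt\chi}\Big[\eta_0\,\mathrm{sech}(\eta_0\xi)\cos\big(\Omega t-\tfrac12c_0\xi-\theta_0\big)+o(1)\Big],\qquad \xi=\beta(n-n_0-vt),$$

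$$v=\varepsilon\sqrt{\Lambda/2}\,\big(c_0+o(1)\big).$$

*The errors tend to zero uniformly in $n$ and $t$ as first $\varepsilon\to0$ and then $\delta\to0$. At least one of these solutions has the exact form $Y_n(t)=\mathcal Y(n-vt,t)$, with $\mathcal Y$ periodic in its second argument.*

*(b) These solutions satisfy $|Y_n(t)-Y^u(t)|\le Ce^{-\gamma_0|n-n_0-vt|}$ for some constants $C,\gamma_0>0$.*

*(c) There is $c_1(\delta)>0$ such that every solution starting within $c_1\varepsilon$ of $\mathcal C$ approaches this family exponentially and travels with mean speed $v$.*

*(d) Every sufficiently long ring has a closed curve of states with properties (a) and (c), node numbers being taken around the ring.*

Reflection gives an ILM traveling in the opposite direction. In laboratory units, the leading-order speed is

$$\omega_0\sqrt{2\Lambda(1-\Omega)\,\frac{\mu}{6+\mu}}\quad\text{nodes per second.}\tag{4}$$

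It does not depend on the driving amplitude. For large $C_f$ and a fixed share of the loss in the diode, it is proportional to $C_f^{-1/2}$.

### 3.1 The envelope equations and the uniform mode

We call a smooth, shift-invariant map on bounded subsets of $\ell^\infty$ *regular* if its derivatives satisfy

$$\|D^jR[y_1,\dots,y_j]\|_p\le C_j\|y_1\|_p\|y_2\|_\infty\cdots\|y_j\|_\infty,\qquad p=2,\infty,$$

uniformly in $\varepsilon$. Examples are smooth on-site functions and multilinear convolutions with analytic Fourier symbols, whose kernels decay exponentially. Compositions of regular maps are regular, and so is the inverse of $\mathrm{id}+\varepsilon R$.

Let $\omega$ also denote the operator $(1-\Lambda\Delta)^{1/2}$. Put $\alpha=(x-i\omega\psi)/2\varepsilon$, $\hat x=\alpha+\bar\alpha$ and $B=-F_2w/\varepsilon^2$. Up to $\varepsilon^3$ times regular maps, Eq. (1) becomes

$$\begin{aligned}\dot\alpha&=-i\omega\alpha-\tfrac i2\varepsilon F_2\,\omega\hat x^2+\varepsilon^2\Big[-\tfrac i2\omega(F_3\hat x^3+2B\hat x)-\delta\hat x+4\delta h\chi^{-1/2}\cos\Omega t\Big],\\ \dot B&=-\varepsilon\delta\nu F_2\hat x-\varepsilon^2\delta\nu\,(F_2G_2\hat x^2+B).\end{aligned}$$

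Since $\omega(\kappa)$ is the length of the vector $(1,2\sqrt\Lambda\,|\sin(\kappa/2)|)$, the triangle inequality gives

$$\omega(\kappa_1+\kappa_2)<\omega(\kappa_1)+\omega(\kappa_2).\tag{5}$$

The gap is uniform by compactness. This holds for every $\Lambda$, even when the second harmonic lies in the band.

A monomial can be removed by a near-identity substitution whenever its frequency mismatch does not vanish. One divides its symbol by that mismatch. By (5) and $\omega\ge1$, this removes all terms of order $\varepsilon$.

The substitution for $\alpha$ is $\alpha\to\alpha+\varepsilon S$, with $S$ quadratic. Its symbols are real and even, and at zero wavenumbers

$$S=F_2\big(\tfrac12\alpha^2-|\alpha|^2-\tfrac16\bar\alpha^2\big),\qquad S+\bar S=F_2\big(\tfrac13\alpha^2+\tfrac13\bar\alpha^2-2|\alpha|^2\big).$$

At order $\varepsilon^2$, it adds $-iF_2\,\omega[\hat x(S+\bar S)]$ to $\dot\alpha$ and $-\delta\nu F_2(S+\bar S)$ to $\dot B$.

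A second substitution, again justified by (5), removes all terms of order $\varepsilon^2$ except the following:

- in $\dot\alpha$, those of type $\alpha\alpha\bar\alpha$, $B\alpha$, $\alpha$ and $e^{-i\Omega t}$;
- in $\dot B$, those of type $\alpha\bar\alpha$ and $B$.

At zero wavenumbers, the coefficient of $|\alpha|^2\alpha$ is $i(\tfrac53F_2^2-\tfrac32F_3)=i\chi/2$. That of $|\alpha|^2$ is $2\delta\nu F_2(F_2-G_2)$.

With $A=\tfrac12\sqrt\chi\,\alpha e^{i\Omega t}$ and $T=\varepsilon^2t$, the circuit is therefore exactly equivalent to

$$\begin{aligned}A_T&=-i\mathsf HA+2i\,\mathcal T_1(A,A,\bar A)-i\,\mathcal T_2(B,A)-\delta A+\delta h+\varepsilon R_1,\\ B_T&=\delta\big[\mu\,\mathcal T_3(A,\bar A)-\nu B\big]+\varepsilon R_2.\end{aligned}\tag{6}$$

Here $\mathsf H=(\omega-\Omega)/\varepsilon^2$, and $R_1,R_2$ are regular and have the period of the driver. The symbols of the $\mathcal T_j$ are analytic, real, even, independent of $\delta$, and equal to 1 at the origin.

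In the coordinate $X=\beta n$, the symbol of $\mathsf H$ is $1+\kappa^2+O(\varepsilon^2\kappa^4)$. The formal limit of (6) is thus

$$A_T=i\big(A_{XX}-A+2|A|^2A-BA\big)-\delta A+\delta h,\qquad B_T=\delta\big(\mu|A|^2-\nu B\big).\tag{7}$$

For small $\delta$, Eq. (7) has a constant solution with $A_b=-i\delta h+O(\delta^2)$ and $B_b=O(\delta^2)$. It also solves (6) without the remainders.

Linearize either system about it and use the norm $(\|u\|^2+\delta^{-1}\|b\|^2)^{1/2}$ for the perturbation $(u,b)$. The dispersion conserves this norm, the damping rates are $\delta$ and $\delta\nu$, and all other terms are $O(\delta^{3/2})$. Perturbations therefore decay exponentially.

For $\varepsilon$ small, the contraction principle applied to the variation-of-constants formula gives a uniform periodic solution $Y^u$ of (6) within $O(\varepsilon)$ of $(A_b,B_b)$. It obeys the same decay estimate.

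### 3.2 The traveling pulse

In Secs. 3.2 and 3.3, constants are independent of $\delta$, and $\|\cdot\|$ is the $L^2$ norm. We identify $\mathbb C$ with $\mathbb R^2$. Multiplication by $i$ is written $J$, and $u\cdot u'=\mathrm{Re}(\bar uu')$, with $\langle u,u'\rangle=\int u\cdot u'$.

Put $E(A)=-A''+cJA'+A-2|A|^2A$. A solution $(A,B)=(A_b+U,B_b+W)$ of (7) that depends only on $\xi=X-cT$ must satisfy

$$E(A)+BA=\delta J(A-h),\qquad W=\delta\mu R_0\big(|U|^2+2A_b\cdot U\big),\tag{8}$$

where

$$R_\lambda f(\xi)=\frac1c\int_\xi^\infty e^{-(\lambda+\delta\nu)(s-\xi)/c}f(s)\,ds .$$

For $\mathrm{Re}\,\lambda\ge0$, Young's inequality gives

$$\|R_\lambda\|_{1\to\infty}\le C,\qquad \|R_\lambda\|_{1\to2}+\|R_\lambda\|_{2\to\infty}\le C\delta^{-1/2},\qquad \|R_\lambda\|_{2\to2}\le C\delta^{-1}.\tag{9}$$

The equation $E=0$ has the soliton solutions

$$\Phi=e^{i\theta+ik\xi}\,\eta\,\mathrm{sech}\,\eta\xi,\qquad k=c/2,\qquad \eta^2+k^2=1 .$$

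The derivative $L_0=DE(\Phi)$ is self-adjoint and Fredholm, and its kernel is spanned by $J\Phi$ and $\Phi'$ [15].

**Proposition 1.** *For small $\delta$, Eq. (8) has a solution with $\|U-\Phi\|_{H^2}=O(\delta)$, where $(\theta,c)\to(\theta_0,c_0)$ as $\delta\to0$. The pulse $Z=(U,W)$ has all its derivatives in $L^2$.*

*Proof.* Subtracting the uniform state from (8) gives $E(U)+\delta\mathcal N(U)=0$, where

$$\delta\mathcal N=-2\big(|A|^2A-|A_b|^2A_b-|U|^2U\big)+WA+B_bU-\delta JU .$$

By (9), $\mathcal N$ is bounded and Lipschitz from bounded subsets of $H^2$ to $L^2$, uniformly in $\delta$. The part of the equation orthogonal to $\ker L_0$ is therefore solved by contraction. This gives $U=\Phi+O(\delta)$, continuously in $(\theta,k)$.

The remaining equations are $\langle\mathcal N(\Phi),e\rangle+O(\delta)=0$ for $e=J\Phi$ and $e=\Phi'$. Locally uniformly in $(\theta,k)$,

$$\mathcal N(\Phi)\to L_0(-Jh)+Jh-J\Phi+\frac{\mu}{c}\,\Phi\int_\xi^\infty|\Phi|^2 .$$

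Now $\int|\Phi|^2=2\eta$, $\int|\Phi|^4=4\eta^3/3$ and $\int\Phi=\pi e^{i\theta}\mathrm{sech}(\pi k/2\eta)$. The limiting equations are thus

$$\pi h\,\mathrm{sech}\Big(\frac{\pi k}{2\eta}\Big)\cos\theta-2\eta=0,\qquad \frac{\mu\eta^3}{3k}-2k\eta=0.\tag{10}$$

The second has the simple root $k^2=\mu/(6+\mu)$. The first then has the simple root $\theta_0$. The Brouwer degree gives a nearby solution for small $\delta$. Differentiating (8) repeatedly gives the regularity. ∎

The two equations in (10) express the balance of input against loss, and of propulsion against friction.

### 3.3 Eigenvalues of the pulse

Put $L=DE(A)+B$. The linearization of (7) in the moving frame is

$$\mathcal L(u,b)=\big(-J(Lu+bA)-\delta u,\ \ cb'-\delta\nu b+2\delta\mu A\cdot u\big),$$

and $\mathcal LZ'=0$. In this subsection we complexify $\mathbb R^2$. The symbol $i$ and the bar refer to this complexification, the dot product is bilinear, and $\langle u,u'\rangle=\int u\cdot\overline{u'}$.

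**Proposition 2.** *For small $\delta$, the only eigenvalue of $\mathcal L$ with $\mathrm{Re}\,\lambda\ge0$ is $\lambda=0$, and it is algebraically simple.*

We use two known facts about $\mathcal A=-JL_0$. A Galilean transformation turns this operator into the usual linearization about the cubic Schrödinger soliton.

- Its only eigenvalue is zero [16].
- Zero is isolated in its spectrum, and its generalized kernel is spanned by $J\Phi$, $\Phi'$, $\partial_N\Phi$ and $\partial_P\Phi$ [15].

In these derivatives $\eta$ and $k$ vary independently, with $N=2\eta$ and $P=2k\eta$. The general soliton has phase frequency $\varpi=\eta^2+k^2-1$ and speed $c=2k$. Differentiating the family gives $\mathcal A\partial_N\Phi=\varpi_NJ\Phi-c_N\Phi'$, and likewise for $P$, where

$$\varpi_N=\frac{\eta^2-k^2}{\eta},\qquad \varpi_P=\frac k\eta,\qquad c_N=-\frac k\eta,\qquad c_P=\frac1\eta .$$

Since $k^2/\eta^2\to\mu/6<1$, we have $\varpi_N>0$.

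*Proof.* Suppose the statement fails along a sequence $\delta\to0$, with eigenvalues $\lambda$. We pass to subsequences freely and study the system $(\lambda-\mathcal L)(u,b)=yZ'$ with $y$ a scalar. Explicitly,

$$(\lambda+\delta)u+J(Lu+bA)=yA',\qquad b=R_\lambda\big(2\delta\mu A\cdot u+yB'\big).\tag{11}$$

**Step 1: an estimate and two identities.** Both $A-\Phi$ and the multiplication operator $L-L_0$ are $O(\delta)$ in $L^\infty$. Hence (9) gives

$$\|AR_\lambda f\|\le C\min\big(\|f\|_1,\ \delta^{-1/2}\|f\|\big).$$

Equation (8) gives

$$B'=-\frac{\delta\mu}{c}|\Phi|^2+\frac{\delta^2\mu\nu}{c}R_0|\Phi|^2+O_{L^2}(\delta^2).\tag{12}$$

The function $R_\lambda R_0|\Phi|^2$ is bounded pointwise by $C(1+|\xi|)$, and in $L^2$ by $C\delta^{-3/2}$. Also, $A\cdot J\Phi$ is $O(\delta)$ in $L^1\cap L^2$. For any splitting $u=\phi J\Phi+u_1$ with $\phi$ a scalar, it follows that

$$\frac{bA}{\delta}=\mu\Phi R_\lambda\Big(2\Phi\cdot u_1-\frac yc|\Phi|^2\Big)+O_{L^2}\Big(\delta^{1/2}\big(\|u_1\|+|y|\big)+\delta|\phi|\Big).\tag{13}$$

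Define $\hat p=-2\langle u,JA'\rangle$, and define the real number $\Sigma$ by $\langle Ju,u\rangle=i\Sigma$. Pair (11) with $-2JA'$, and use $LA'+B'A=\delta JA'$, which is the derivative of (8). This gives

$$(\lambda+2\delta)\hat p=2\langle bA,A'\rangle-2\int B'\,A\cdot u .\tag{14}$$

Next, multiply (11) by $-J$, pair with $u$, and take imaginary parts:

$$(\mathrm{Re}\,\lambda+\delta)\,\Sigma=\mathrm{Im}\langle bA,u\rangle-\tfrac12\mathrm{Im}\big(y\overline{\hat p}\big).\tag{15}$$

**Step 2: $\lambda$ stays away from zero.** Take an eigenfunction, so that $y=0$, and normalize $\|u\|=1$. By (13), $(\lambda-\mathcal A)u=O(\delta)$. Hence $\|u\|_{H^2}\le C(1+|\lambda|)$.

If $\lambda$ has a finite limit, any weak limit of $u$ solves the eigenvalue equation of $\mathcal A$ with a nonzero eigenvalue, and so vanishes. Then $|\Phi||u|\to0$ in $L^1\cap L^2$. If $|\lambda|\to\infty$, we use

$$R_\lambda f=\frac{f+cR_\lambda f'}{\lambda+\delta\nu},\qquad \|u\|_{H^1}=O(|\lambda|^{1/2}).$$

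In both cases, (13) gives $\|bA\|=o(\delta)$.

Split $u=u_++u_-$ along the eigenspaces $J=\pm i$. The operator $H_0=-\partial^2+cJ\partial+1$ satisfies $H_0\ge\eta^2$. The function $(\lambda\pm iH_0)u_\pm$ is $o(1)$ in the first case and $O(1)$ in the second. For the sign with $\pm\mathrm{Im}\,\lambda\ge0$, the inverse of $\lambda\pm iH_0$ has norm at most $1/\max(|\lambda|,\eta^2)$, so that component tends to zero.

Therefore $|\Sigma|=\big|\|u_+\|^2-\|u_-\|^2\big|\to1$. Equation (15) now gives $\mathrm{Re}\,\lambda+\delta=o(\delta)$, a contradiction.

**Step 3: reduced equations when $\lambda\to0$.** Subtract a multiple of $Z'$ from the eigenfunction, or from the generalized eigenfunction if $\lambda=0$. Since $A'=\Phi'+O(\delta)$, this yields a solution of (11) with $(u,b)\ne0$ and no $\Phi'$ component:

$$u=\phi J\Phi+n\,\partial_N\Phi+p\,\partial_P\Phi+u_\perp .$$

Here $u_\perp$ lies in the complementary spectral subspace of $\mathcal A$, and the scalars $n,p$ satisfy $n=2\langle u,\Phi\rangle$ and $p=-2\langle u,J\Phi'\rangle$. Put $z=|n|+|p|$.

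By (13), $(\lambda-\mathcal A)u-y\Phi'=O(\delta)(\|u\|+|y|)$. Taking spectral components, we find that

$$u_\perp,\qquad \lambda\phi-\varpi_Nn-\varpi_Pp,\qquad y-c_Nn-c_Pp\qquad\text{are all } O\big(\delta(|\phi|+z)\big).\tag{16}$$

Phase invariance of $E$ and Eq. (8) give $LJA=-\delta(A-h)$. Since $LJ\Phi=O(\delta)$ in $L^1$,

$$2\langle LJ\Phi,J\Phi\rangle=2\langle J\Phi,LJA\rangle+O(\delta^2)=-\delta\,(m+o(1)),\qquad m=4\eta_0\tan\theta_0>0 .$$

Pairing (11) with $2\Phi$ and using (13) therefore gives

$$\lambda n=-\delta\,(m+o(1))\,\phi+O(\delta z).\tag{17}$$

Thus $\delta|\phi|\le C(|\lambda|+\delta)z$. In particular $z\ne0$, and we normalize $z=1$. The errors in (16) are then $o(1)$, and $\hat p=p+o(1)$.

Write $\varrho_1=n\,\partial_N|\Phi|^2$. Equations (12) and (13) give, with errors in $L^2$,

$$\frac{bA}{\delta}=\frac{\mu}{c}\,\Phi\int_\xi^\infty\Big(\varrho_1-\frac yc|\Phi|^2\Big)+o(1),\qquad 2A\cdot u=\varrho_1+o(1),\qquad \frac{B'}{\delta}=-\frac\mu c|\Phi|^2+o(1).\tag{18}$$

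The right side of (14), divided by $\delta$, is consequently

$$\frac\mu c\Big(2\int|\Phi|^2\varrho_1-\frac yc\int|\Phi|^4\Big)+o(1)=6kn-2\eta y+o(1),$$

where we used $\mu\eta^2=6k^2+o(1)$. Substituting $y$ from (16), we obtain

$$(\lambda/\delta)\,\hat p=8kn-4p+o(1).\tag{19}$$

**Step 4: $\lambda/\delta$ is bounded.** By (17), $\phi$ is bounded. Then (16) gives $\varpi_Nn+\varpi_Pp\to0$, so $p$ stays away from zero. Equation (19) yields

$$\frac\lambda\delta=-4-\frac{8k^2}{\eta^2-k^2}+o(1),$$

which is negative. This is a contradiction.

**Step 5: $|\lambda|/\delta\to\infty$.** Equation (19) forces $p\to0$, so we may normalize $n=1$. Equations (16) and (17) give $\lambda=is(1+o(1))$, with $s$ real and $s^2=\delta m\varpi_N$. Up to factors $1+o(1)$,

$$\phi=\frac{\varpi_N}{is},\qquad y=-\frac k\eta,\qquad \hat p=\frac{8k\delta}{is},\qquad \Sigma=-\mathrm{Im}\,\phi+O(1)=\frac{\varpi_N}{s}.$$

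The leading term of $bA$ in (18) is pointwise orthogonal to $J\Phi$. Hence $\langle bA,u\rangle=o(\delta|\phi|)+O(\delta)=o(\delta^{1/2})$. Equation (15) now gives

$$\frac{\mathrm{Re}\,\lambda}{\delta}=-1+\frac{4k^2}{\eta^2-k^2}+o(1)=\frac{5\mu-6}{6-\mu}+o(1).\tag{20}$$

This is negative for $\mu<6/5$, the final contradiction. ∎

### 3.4 Linear decay on the lattice

From now on $\delta$ is fixed, constants may depend on it, and $\gamma>0$ denotes a sufficiently small decay rate. The lattice has waves on the scale of its spacing, which Eq. (7) does not describe. We must show that they are damped as well.

Add the sampled pulse $Z(\beta n-X_0-cT)$ to $Y^u$, and linearize (6) about the sum. The coefficients vary by $O(\varepsilon)$ per node and the kernels decay exponentially. Hence, up to operators of norm $O(\varepsilon)$ on $\ell^2$,

$$\begin{aligned}u_T&=-i\mathsf Hu-\delta u+i(a_1M_1+a_2M_2)u+ia_3M_3\bar u+ia_4M_4b,\\ b_T&=-\delta\nu b+\mathrm{Re}(a_5M_5u).\end{aligned}\tag{21}$$

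The coefficients $a_1,\dots,a_5$ are $|A|^2$, $B$, $A^2$, $A$ and $\delta\mu\bar A$, evaluated on the pulse. The $M_j$ are convolutions with real, even, analytic symbols. The linearization of (7) is the case $\varepsilon=0$, in which $\mathsf H=1-\partial_X^2$ and the $M_j$ are constants. Wavenumbers below refer to the coordinate $X$.

**Lemma 3.** *Suppose the initial data have norm 1 and contain only wavenumbers $|\kappa|\ge K$. Then, on the lattice and in the continuum,*

$$\|(u,b)(T)\|\le e^{-\gamma T}+C_T\,(K^{-1}+\varepsilon)^{1/2}.$$

*Proof.* Let $\Pi_1$ be an even Fourier multiplier that equals 1 for $|\kappa|\le K/2$, vanishes for $|\kappa|\ge K$, and has slope $O(1/K)$. Put $\mathsf G=(1-\Pi_1)\mathsf H^{-1}$.

The symbol of $\mathsf H$ is even, has bounded second derivative, and is at least $(1+\kappa^2)/C$ in the Brillouin zone. Each $a_j$ is a constant plus a superposition of wavenumber shifts $e^{i\kappa X}$, with $\int(1+|\kappa|)^2|\hat a_j|\,d\kappa<\infty$. Therefore

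$$\|\mathsf G\|\le CK^{-2},\qquad \|[\Pi_1,a_j]\|+\|[\mathsf H,a_j]\mathsf G\|\le CK^{-1}.$$

Write $\approx$ for equality up to $C_T(K^{-1}+\varepsilon)$. The pair $\Pi_1(u,b)$ solves (21) with zero data and a source $\approx0$. Hence $\Pi_1u\approx0$, and

$$u\approx\mathsf H\mathsf Gu\approx i(\mathsf Gu)_T .$$

Now differentiate $\|u\|^2+\|b\|^2$. Besides the damping, there are three kinds of terms.

- The terms containing $\mathsf H$, $a_1$ and $a_2$ are $\approx0$, because these operators are self-adjoint up to $O(\varepsilon)$.
- In the terms bilinear in $u$ and $b$, replace $u$ by $i(\mathsf Gu)_T$. Since $b_T$ and $\partial_Ta_j$ are bounded, these terms are $\approx$ time derivatives of quantities of size $O(K^{-2})$.
- The same holds for the term containing $a_3$. Indeed, moving $\mathsf H$ across by symmetry and using the commutator bound gives
$$\frac d{dT}\int\bar a_3\,(M_3u)(\mathsf Gu)\approx-2i\int\bar a_3\,(M_3u)\,u .$$

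On the lattice, integrals are read as sums. Integrating the resulting differential inequality proves the lemma. ∎

We apply the lemma first in the continuum. Let $\Pi$ project onto $|\kappa|<K$, and let $\mathcal L_\infty$ be the linearization about the uniform state. The coefficients of $\mathcal L-\mathcal L_\infty$ vanish at infinity, so $(\mathcal L-\mathcal L_\infty)\Pi$ is compact. By Duhamel's formula, so is $(e^{T\mathcal L}-e^{T\mathcal L_\infty})\Pi$.

The essential norm of $e^{T\mathcal L}$ is thus at most $Ce^{-\gamma T}+C_TK^{-1/2}$. This is less than 1 for large $T$ and then large $K$.

A semigroup with this property has only finitely many spectral points in $\mathrm{Re}\,\lambda\ge0$. They are eigenvalues of finite algebraic multiplicity, and the semigroup decays exponentially on the complementary subspace [17]. Proposition 2 therefore gives

$$e^{T\mathcal L}y=Z'\,\langle y,Z^*\rangle+O(e^{-\gamma T})\|y\|.\tag{22}$$

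Here $Z^*$ is the adjoint null vector with $\langle Z',Z^*\rangle=1$. Its differential equation shows that all its derivatives are in $L^2$.

We now return to the lattice, with the ordinary $\ell^2$ norm of $(A,B)$. Define

$$\Gamma(\sigma)_n=Z(\beta n-\beta^{1/2}\sigma).$$

Let $\pi_\sigma$ be the pairing with $-\beta^{1/2}Z^*(\beta n-\beta^{1/2}\sigma)$, adjusted by a factor $1+O(\varepsilon)$ so that $\pi_\sigma\Gamma'(\sigma)=1$. Comparing sums with integrals gives

$$\|\Gamma'\|+\|\pi_\sigma\|\le C,\qquad \|\Gamma''\|+\|\partial_\sigma\pi_\sigma\|\le C\varepsilon^{1/2},\qquad \|\Gamma(\sigma)-\Gamma(\tilde\sigma)\|\ge C^{-1}\min(1,|\sigma-\tilde\sigma|).\tag{23}$$

Let $\mathcal P$ be the evolution of deviations from $Y^u$ over a slow time $T$ that is a whole number of drive periods. Put $\tau=cT\beta^{-1/2}$.

**Lemma 4.** *Given $\vartheta>0$, there are $T$, fixed up to rounding, and $\varrho>0$ such that, for all small $\varepsilon$,*

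$$\|\mathcal P(\Gamma(\sigma))-\Gamma(\sigma+\tau)\|\le C_T\varepsilon^{1/2},\qquad \|D\mathcal P(Y)-\Gamma'(\sigma+\tau)\,\pi_\sigma\|\le\vartheta\tag{24}$$

*whenever $\|Y-\Gamma(\sigma)\|\le\varrho$.*

*Proof.* The sampled pulse has norm $O(\varepsilon^{-1/2})$. When it is added to $Y^u$, it solves (6) with a residual $O(\varepsilon\cdot\varepsilon^{-1/2})$ in $\ell^2$. The operator $\mathsf H$ is self-adjoint, the other terms are regular, and $\|\cdot\|_\infty\le\|\cdot\|_2$. Gronwall's inequality gives the first estimate, also at intermediate times.

It also shows that $D\mathcal P(Y)$ differs from the propagator of (21) by at most $C_T(\varrho+\varepsilon^{1/2})$.

Split a unit perturbation at the wavenumber $K$. Lemma 3 bounds the evolution of the short-wave part. On that part $\pi_\sigma$ is $O(K^{-1})$, because $Z^*$ is smooth.

The long-wave part consists of samples of a band-limited function. Its continuum evolution has each Sobolev norm bounded in terms of $T$ and $K$. The samples of that evolution therefore solve (21) up to $C_{T,K}\,\varepsilon$, and (22) applies to them.

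The total error is at most

$$Ce^{-\gamma T}+C_T\big(K^{-1/2}+\varrho\big)+C_{T,K}\,\varepsilon^{1/2}.$$

Choose $T$, then $K$ and $\varrho$, and finally $\varepsilon$. ∎

The substitutions of Sec. 3.1 differ from the identity by $\varepsilon$ times a regular map. They move $\Gamma$ by $O(\varepsilon^{1/2})$ and change derivatives by $O(\varepsilon)$. Thus (24) also holds in the untransformed variables, which we use from here on.

### 3.5 The exact traveling modes

By (23), each point near the curve $\Gamma$ is uniquely of the form $\Gamma(\sigma)+y$, with $y$ small and $\pi_\sigma y=0$. For arbitrary $\|y\|\le\varrho/C$, define $(\sigma_1,y_1)$ as the coordinates of

$$\mathcal P\big(\Gamma(\sigma)+y-\Gamma'(\sigma)\pi_\sigma y\big).$$

Differentiating and using (23) and (24), we find that $\sigma_1-\sigma-\tau$ and $y_1$ have Lipschitz constants $O(\vartheta+\varepsilon^{1/2})$ in $(\sigma,y)$. We choose $\vartheta$ so that these constants are at most $1/10$. At $y=0$, both functions are $O(\varepsilon^{1/2})$.

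Consider graphs $y(\sigma)$ over $\mathbb R$ in this tube, with Lipschitz constant at most 1. Along such a graph, $\sigma\mapsto\sigma_1$ has slope between $4/5$ and $6/5$. The image is therefore another such graph. Moreover, the vertical distance from any point of the tube to a graph is reduced by a factor of at least 5 when both are mapped.

The contraction principle gives a unique invariant graph, and it has size $O(\varepsilon^{1/2})$. We call the corresponding curve $\mathcal C$. It attracts the whole tube exponentially, and it contains every orbit that stays in the tube for all negative times. By uniqueness, it is invariant under the lattice shift.

Let $\mathcal F$ be the evolution over one drive period $t_0$. The set $\mathcal F(\mathcal C)$ lies in the tube and is mapped onto itself by $\mathcal P$. Hence it lies in $\mathcal C$.

Parametrize $\mathcal C$ by the position $s=\sigma\beta^{-1/2}$, measured in nodes. Then $\mathcal F$ induces a continuous injective map $\varphi$ of $\mathbb R$ with $\varphi(s+1)=\varphi(s)+1$. This is the lift of a circle homeomorphism. It therefore has a rotation number $vt_0$, and

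$$|\varphi^j(s)-s-jvt_0|<1\qquad\text{for all } j\in\mathbb Z.$$

The map $\mathcal P$ advances $s$ by $cT/\beta+O(1)$ in the time $T/\varepsilon^2$. Hence

$$v=(\varepsilon^2/\beta)\,(c+O(\varepsilon)).$$

Together with Proposition 1 and the intermediate-time estimate in Lemma 4, this gives the speed and profile in (a). The rotation number may be rational or irrational.

For the exact traveling form, define

$$\zeta(s)=\sup\{\varphi^j(0)+n:\ j,n\in\mathbb Z,\ jvt_0+n\le s\}.$$

This is finite and satisfies $\zeta(s+1)=\zeta(s)+1$ and $\zeta(s+vt_0)=\varphi(\zeta(s))$. Let $Y^s$ be the solution that starts on $\mathcal C$ at position $\zeta(s)$, and put $\mathcal Y(\xi,t)=Y_0^{-\xi-vt}(t)$. Then $\mathcal Y$ has period $t_0$ in $t$, and $Y_n^0(t)=\mathcal Y(n-vt,t)$. We do not claim that $\mathcal Y$ is continuous. This completes (a).

Finally, consider a solution attracted to $\mathcal C$. For each $j$, its advance over $j$ periods is eventually within 2 of $jvt_0$. Its mean speed is therefore $v$. Undoing the scaling of $A$ and $B$ gives the basin stated in (c).

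### 3.6 Spatial extent and the ring geometry

Now fix $\varepsilon$ as well. For a solution on $\mathcal C$, the deviation $y=Y-Y^u$ obeys the linearization of (1) about $Y^u$, with an on-site source $O(|y_n|^2)$.

By Sec. 3.1, the propagator of that linearization decays exponentially in $t-t'$. Since only neighbors are coupled, its entries are also bounded by $Ce^{C(t-t')-|n-n'|}$. A weighted geometric mean of the two bounds is

$$Ce^{-\gamma_1(t-t'+|n-n'|)}\qquad\text{for some }\gamma_1>0.$$

Let $\mathcal D(d)$ be the supremum of $|y_n(t)|$ over $|n-n_0-vt|\ge d$. The curve $\mathcal C$ is compact in $\ell^2$ modulo shifts, so $\mathcal D(d)\to0$ as $d\to\infty$.

Apply Duhamel's formula from $t'=-\infty$, and split the sources according to whether $|n'-n_0-vt'|\ge d$. This gives

$$\mathcal D(2d)\le C\,\mathcal D(d)^2+Ce^{-2\gamma_2d}\qquad\text{for some }\gamma_2>0.$$

The function $\tilde{\mathcal D}(d)=(C+1)\big(\mathcal D(d)+e^{-\gamma_2d}\big)$ is therefore decreasing, tends to zero, and satisfies $\tilde{\mathcal D}(2d)\le\tilde{\mathcal D}(d)^2$. It decays exponentially, which proves (b).

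For a ring of $M$ nodes, cut off $Z$ and $Z^*$ smoothly at a distance of $M/8$ nodes from the center, and renormalize $\pi_\sigma$. Then $\Gamma$ is a closed curve, and (23) holds with $\sigma$ taken modulo its period. The reduction of Sec. 3.1, the Gronwall bounds, and the stability of $Y^u$ are unchanged.

Over the fixed time $T/\varepsilon^2$, the influence of one node on another decays exponentially with their separation. Hence the first estimate in (24) acquires an error that vanishes as $M\to\infty$.

For the second estimate at $Y=\Gamma(\sigma)$, split a perturbation into its part within $M/4$ nodes of the pulse and the rest. Up to errors that vanish as $M\to\infty$:

- the first part evolves as on the infinite line;
- the second part evolves as a perturbation of $Y^u$, so it is reduced by a factor $Ce^{-\gamma T}$, and $\pi_\sigma$ vanishes on it.

The Gronwall bound extends this estimate to $\|Y-\Gamma(\sigma)\|\le\varrho$. Thus (24) holds for large $M$, with $\vartheta$ replaced by a fixed multiple of itself. Section 3.5 now applies to the lift $\sigma\in\mathbb R$ and gives (d). This completes the proof of the theorem. ∎

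## 4. CONCLUSIONS

We have proved that a homogeneous driver sustains stable traveling ILMs in the bi-inductance line with blocking capacitors, at every coupling. They exist on long rings and on the infinite line, where they decay exponentially in both directions. Their leading-order speed is given by Eq. (4), and any scaled drive above $h_*$ sustains them at sufficiently weak loss and small detuning.

The result is asymptotic. We have not estimated how small $\delta$ and $\varepsilon$ must be, so it does not certify the component values of Ref. [5], where the ILM is only a few nodes wide. Nor does it show that modulational instability leads into the basin of these modes. Equation (20) indicates an oscillatory instability once $\mu$ exceeds $6/5$, but only the stable side of that boundary has been proved here.
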